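\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newcommand{\G}{\varGamma}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Proper Cartan Groupoids: Reduction to the Continuous Case%
\footnote{\emph{MSC2020:} Primary 58H05, Secondary 22A22, 53C05. \emph{Keywords:} proper Lie groupoid, multiplicative connection, obstruction, Morita equivalence, effective representation.}}
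\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the existence, extension and deformation problems for multiplicative connections on a proper Lie groupoid to the same problems for continuous representations on the tangent bundle that fix the differentials of invariant functions. We deduce that a proper Lie groupoid is Morita equivalent to one with a multiplicative connection exactly when it has an effective representation. This always holds when the isotropy groups are abelian, but it fails for a compact groupoid over the three-sphere.
\end{abstract}

\tableofcontents

\section*{Introduction}

Ehresmann recognized that the existence of a Cartan geometry on a principal bundle is a question of topology: what one has to find is a soldering \cite{Ehr}. In the language of Lie groupoids, his observation concerns multiplicative connections on transitive groupoids. A Lie groupoid with a multiplicative connection, or \emph{Cartan groupoid}, need not be transitive, and the general notion is now in common use \cite{Bla,CSS}. For example, it is the starting point of the Chern--Weil theory of \cite{AMS}. One would therefore like to know which Lie groupoids carry such connections.

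For proper groupoids this question has been studied by Trentinaglia. In the regular case he reduced it to the existence of a representation on the bundle tangent to the orbits \cite{Treg}. For singular groupoids, the main theorem of \cite{Tred} is local. If the effect of a connection is a representation over an invariant set, it yields a multiplicative connection on some neighborhood of that set. The global problem is then treated one regular stratum at a time, through a tower of extension problems each of which depends on the earlier choices. This procedure is shown to be complete for source-proper groupoids and for initial data given over an invariant open set.

We prove a global form of that theorem, with a hypothesis that is necessary as well as sufficient (Theorem~\ref{thm:main}). It involves no stratification and no source-properness, and the initial data may be given on a set that is not invariant. In its simplest form it says that \emph{a proper Lie groupoid has a multiplicative connection if and only if it has a continuous representation on the tangent bundle of its base that fixes the differential of every invariant function}. The deformation classes of the connections are the homotopy classes of these representations.

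The obstructions so obtained depend on the groupoid, and not just on the stack it presents. The pair groupoid of $S^2$ has no multiplicative connection, although it presents a point. For a regular proper groupoid they can always be removed by a change of presentation, and the best possible existence theorem would say that every proper Lie groupoid is Morita equivalent to a Cartan groupoid. We show that a groupoid has this property exactly when it has an effective representation, and that it does whenever its isotropy groups are abelian. We then show that the general statement is false, already in the smallest possible codimension. Our examples also refute the three statements (S1)--(S3) on effective representations left open in \cite{Tnote}; see also \cite{FS}. The groupoids with too few representations found in \cite{JM,LO,Teff} are regular, and so do have effective representations.

Our analytic input is the fast convergence theorem of \cite{Tred}; its counterpart for continuous representations is in \cite{Talm}. The new point is that the condition of being the effect of a connection only has to be imposed one arrow at a time. We also use three familiar devices: conjugating nearby homomorphisms by an average \cite{GKR,HK}, averaging cocycles on proper groupoids \cite{Cra}, and passing to the frame bundle of a representation, as in the presentation theory of orbifolds and in \cite{Tnote}.

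\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth, Hausdorff, second countable and of constant dimension, and submanifolds are embedded. Throughout, $\G\tto M$ is a \emph{proper} Lie groupoid with source $s$ and target $t$. We write $\G|S=s^{-1}(S)\cap t^{-1}(S)$, and ``over $S$'' means on $\G|S$. A dot denotes the multiplication of the tangent groupoid $T\G\tto TM$, which is linear on composable pairs.

Let $A=\ker Ts|_M$ be the Lie algebroid, $\rho=Tt|_A$ its anchor, and $\fg_x=\ker\rho_x$ the Lie algebra of the isotropy group $\G^x_x$. For $X\in\fg_{sg}$ put $\Ad_gX=0_g\cdot X\cdot0_{g^{-1}}$. The tangent space to the orbit at $x$ is $L_x=\rho(A_x)$, and the normal space is $N_x=T_xM/L_x$.

Representations act on vector bundles of constant finite rank, and are smooth unless called continuous. When a construction gives a representation whose rank is only locally constant and bounded, we add trivial summands to make it constant.

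We use two standard facts. First, a Haar system and a normalizing function give compactly supported probability measures on the fibers $t^{-1}(x)$ \cite[\S3]{Tred}. We write $\int_x$ for the corresponding integrals. They preserve smooth, and continuous, dependence on parameters, and
\begin{equation}\label{eq:haar}
 \int_{sg}f(gh)\,dh=\int_{tg}f(h)\,dh .
\end{equation}
In particular, there are invariant partitions of unity, and a smooth or continuous representation has an invariant metric of the same class. Second, orbits are closed submanifolds, and the linearization theorem holds \cite{CS,Wei,Zung}: through each $x$ there is a \emph{linear slice}, that is, a submanifold $\varSigma$ transverse to the orbits such that $\G|\varSigma$ is isomorphic to the action groupoid of $\G^x_x$ on a ball in $N_x$, with $x$ as center.

\subsection{Connections and admissible representations}

For $g\in\G$ let $J_g$ be the affine space of linear maps $\eta\colon T_{sg}M\to T_g\G$ with $T_gs\circ\eta=\id$. The \emph{effect} of $\eta$ is $\lambda(\eta)=T_gt\circ\eta$. For composable $g,h$, define a product $J_g\times J_h\to J_{gh}$ by
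\[
 (\eta*\zeta)v=\eta\bigl(\lambda(\zeta)v\bigr)\cdot\zeta v .
\]
It is associative with units $e_x=T_x1$, and $\lambda(\eta*\zeta)=\lambda(\eta)\lambda(\zeta)$. An element is invertible exactly when its effect is; the invertible elements form the first jet groupoid of $\G$. Since tangent multiplication is linear, \emph{the product is affine in each factor}.

A \emph{connection} is a smooth section $H\colon g\mapsto H_g\in J_g$, and its effect is $\lambda^H_g=\lambda(H_g)$. It is \emph{multiplicative} if $H_{1x}=e_x$ and $H_{gh}=H_g*H_h$. If $Y\subset M$ is an open set or an invariant submanifold, restriction to $TY$ is compatible with the product and gives a connection $H|Y$ on $\G|Y$.

The effects of the elements of $J_g$ form an affine space modeled on $\Hom(T_{sg}M,L_{tg})$. They all carry $L_{sg}$ into $L_{tg}$ and induce the same map $\nu_g\colon N_{sg}\to N_{tg}$, the \emph{normal representation}.

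\begin{defn}
A linear map $T_{sg}M\to T_{tg}M$ is \emph{admissible at $g$} if it is the effect of an element of $J_g$; equivalently, if it carries $L_{sg}$ into $L_{tg}$ and induces $\nu_g$. An \emph{admissible representation} is a \emph{continuous} representation $\lambda$ on $TM$ such that $\lambda_g$ is admissible at $g$ for every $g$.
\end{defn}

Admissible maps are stable under composition, inversion and affine combinations, and they preserve the tangent spaces of invariant submanifolds.

\begin{lem}\label{lem:df}
A continuous representation $\lambda$ on $TM$ is admissible if and only if $df_{tg}\circ\lambda_g=df_{sg}$ for every arrow $g$ and every invariant $f\in C^\infty(M)$.
\end{lem}

\begin{proof}
Differentiating $f\circ t=f\circ s$ shows that admissible maps satisfy the identity. Conversely, fix a connection $H$ and an arrow $g$, and put $x=tg$. On a linear slice at $x$, multiply the square of an invariant norm by a radial bump function, and extend the result to an invariant $f\in C^\infty(M)$. Then $df_x=0$, and the Hessian $Q$ of $f$ at $x$ has kernel exactly $L_x$. Given $v\in T_xM$, choose a curve $g(\tau)$ with $g(0)=g$ whose target has initial velocity $v$. By hypothesis,
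\[
 df_{tg(\tau)}\circ\bigl(\lambda_{g(\tau)}-\lambda^H_{g(\tau)}\bigr)=0 .
\]
Dividing by $\tau$ and letting $\tau\to0$ gives $Q(v,-)\circ(\lambda_g-\lambda^H_g)=0$. So $\lambda_g-\lambda^H_g$ takes values in $L_x$, and $\lambda_g$ is admissible.
\end{proof}

\subsection{The fast convergence theorem}

We quote \cite[Theorem~4.7]{Tred}. The bound $4br$ is the sum of the geometric estimates that follow Definition~4.4 there. The last two assertions are the properties of the averaging operator established there after Definition~3.1.

\begin{thm}[Trentinaglia]\label{thm:fast}
Let $H$ be a connection. Suppose that, for some smooth Riemannian metric on $M$, the numbers
\[
 b=\sup_g\|\lambda^H_g\|,\qquad r=\sup_x\|\id-\lambda^H_{1x}\|+\sup_{sg=th}\|\lambda^H_{gh}-\lambda^H_g\lambda^H_h\|
\]
are finite and satisfy $r\le\min\{\frac14,\frac19b^{-2}\}$. Then the iterates of $H$ under the operator $\hat H_g=\int_{sg}H_{gh}*H_h^{-1}\,dh$ are defined, and converge pointwise to a smooth multiplicative connection $\varPsi$ with $\|\lambda^\varPsi_g-\lambda^H_g\|\le4br$ for all $g$. Moreover, $\lambda^\varPsi=\lambda^H$ over every invariant set over which $\lambda^H$ is a representation, and $\varPsi|Y=H|Y$ for every invariant submanifold $Y$ such that $H|Y$ is multiplicative.
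\end{thm}

\section{Statement of main results. Applications}\label{sec:results}

\begin{thm}\label{thm:main}
Let $H$ be a connection on the proper Lie groupoid $\G\tto M$. Let $S$ be a closed invariant set, $Z$ an invariant submanifold such that $S\cup Z$ is closed, $V$ an open set, and $C$ a closed subset of $M$ contained in $V$. Any of these may be empty. Suppose that $H|Z$ and $H|V$ are multiplicative.

Let $\lambda$ be an admissible representation that equals $\lambda^H$ over $S$ and over $V$, and that agrees with $\lambda^H$ on $TZ$. Fix a continuous $\lambda$-invariant metric on $TM$ and $\epsilon>0$. Then there is a multiplicative connection $\varPhi$ on the whole of $\G$ such that:
\begin{enumerate}
\item[\rm(i)] $\lambda^\varPhi=\lambda^H$ over $S$;
\item[\rm(ii)] $\varPhi|Y=H|Y$ for $Y=Z$, and for every invariant submanifold $Y\subset S$ such that $H|Y$ is multiplicative;
\item[\rm(iii)] $\varPhi|V'=H|V'$ for some open set $V'$ with $C\subset V'\subset V$;
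\item[\rm(iv)] $\|\lambda^\varPhi_g-\lambda_g\|\le\epsilon$ for all $g\in\G$.
\end{enumerate}
\end{thm}

The proof is in section~\ref{sec:proof}. The hypothesis is necessary: if $\varPhi$ satisfies (i)--(iii), then $\lambda^\varPhi$ is a representation of the required kind, with $V'$ in place of $V$. Conclusions (i) and (ii) are global counterparts of those of Theorems~2.2 and~2.3 of \cite{Tred}, where $\varPhi$ is obtained only on some neighborhood of the given sets. By applying our theorem to restrictions of $\G$, one sees exactly which neighborhoods are possible. Conclusion (iii) concerns the extension problem \cite[Problem~1.1]{Tred} with no invariance assumption: \emph{the germ of a multiplicative connection along any closed set extends globally if and only if the germ of its effect extends to an admissible representation}.

\begin{cor}\label{cor:exist}
Let $U\subset M$ be any dense invariant open set. The following are equivalent.
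\begin{enumerate}
\item[\rm(a)] $\G$ has a multiplicative connection.
\item[\rm(b)] $\G|U$ has a multiplicative connection whose effect extends to a continuous section of $\Hom(s^*TM,t^*TM)$ on $\G$.
\item[\rm(c)] $\G$ has a continuous representation on $TM$ that fixes the differential of every smooth invariant function.
\end{enumerate}
\end{cor}

\begin{proof}
Clearly (a) implies (b). Given (b), the identities required in (c) hold on dense sets, hence everywhere. Lemma~\ref{lem:df} and Theorem~\ref{thm:main} show that (c) implies (a).
\end{proof}

We may take for $U$ the set where the orbit dimension is locally constant. Condition (b) then carries out the reduction to the regular case in a single step. When $\G$ itself is regular, an admissible representation restricts to $L$, and a representation on $L$ plus the normal representation on a complement is admissible. So we recover the existence criterion of \cite{Treg}.

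Next, let $U$ be an invariant open set, possibly empty, and let $H$ be a connection such that $H|U$ is multiplicative. Write $\mathscr C$ for the set of multiplicative connections equal to $H$ over $U$, and $\mathscr R$ for the set of admissible representations equal to $\lambda^H$ over $U$. For a manifold $P$, a \emph{$P$-family} in $\mathscr C$ is required to be smooth on $\G\times P$, and one in $\mathscr R$ to be continuous on $\G\times P$. A \emph{homotopy} of $P$-families is a $(P\times\R)$-family, read from $0$ to $1$.

\begin{cor}\label{cor:class}
For every manifold $P$, taking effects gives a bijection from homotopy classes of $P$-families in $\mathscr C$ to homotopy classes of $P$-families in $\mathscr R$.
\end{cor}

When $P$ is a point, this identifies the set of deformation classes which the algorithm of \cite[\S2.2]{Tred} approaches from above, and it does so for every proper groupoid.

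\begin{exmp}
The approximation in (iv) cannot be improved to an equality, even when $\lambda$ is smooth. Let the unit quaternions act by left multiplication on the open unit ball of $\HH$. The map $u_y(v)=v+\mathrm{Re}(v)\,yi$ is invertible, and it is admissible at $1y$ because $yi\perp y$. So $\lambda_{g,y}=u_{gy}\circ g\circ u_y^{-1}$ is a smooth admissible representation. We have $\lambda_{-1,y}(1)=-1+2yi+O(|y|^2)$. For any connection $H$, on the other hand, $\lambda^H_{-1,y}(1)=-1+X(y)y$ with $X$ a smooth quaternion-valued function. No quaternion $X(0)$ satisfies $X(0)y=2yi$ for all $y$. Hence $\lambda$ is not the effect of any connection.
\end{exmp}

\subsection{Changing the presentation}

Following \cite{Tnote}, we call a representation $E$ \emph{effective at $x$} if the kernel of $\G^x_x\to\GL(E_x)$ acts trivially on $N_x$, and \emph{effective} if this holds at every $x$. We call it \emph{faithful at $x$} if that kernel is trivial.

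\begin{thm}\label{thm:morita}
For a proper Lie groupoid $\G\tto M$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\G$ is Morita equivalent to a Lie groupoid with a multiplicative connection.
\item[\rm(b)] $\G$ has an effective representation.
\item[\rm(c)] The pullback of $\G$ to the total space of some vector bundle over $M$ has a multiplicative connection.
\end{enumerate}
\end{thm}

When these conditions hold we say that $\G$ \emph{has a Cartan presentation}.

\begin{thm}\label{thm:abelian}
Suppose that, for every $x$, the image of $\G^x_x$ in $\GL(N_x)$ has central identity component. Then $\G$ has a Cartan presentation. If, in addition, the points with trivial isotropy are dense, then $\G$ is Morita equivalent to the action groupoid of a compact Lie group.
\end{thm}

The hypothesis holds when $\G$ is regular, since the images are then finite, and when the isotropy groups are abelian. The last assertion extends the classical presentation theorem for effective orbifolds; for ineffective ones see \cite{Par}. Both theorems are proved in section~\ref{sec:morita}, and the next one in section~\ref{sec:examples}.

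\begin{thm}\label{thm:counter}
There are proper Lie groupoids with connected orbit space and without a Cartan presentation, of each of the following kinds.
\begin{enumerate}
\item[\rm(a)] A compact source-connected groupoid over $S^3$, whose orbits are the two poles and the latitude spheres. No representation is effective at the poles.
\item[\rm(b)] For $G=SU(2)$ or $SO(3)$, a compact groupoid whose isotropy groups are copies of $G$ and circles.
\item[\rm(c)] A groupoid with orbit space $S^5$ and a single nontrivial isotropy group. This group is $SU(2)$. It acts faithfully on the normal space, and trivially in every representation.
\item[\rm(d)] A groupoid which, for every compact $K\subset M$, has a representation faithful at all points of $K$.
\end{enumerate}
\end{thm}

The main result of \cite{Tnote} is that a proper Lie groupoid with connected orbit space, whose orbits have codimension at most two, has an effective representation. It then has a Cartan presentation, so the codimension three in (a) is the least possible. Examples (a) and (c) refute statements (S1) and (S2) of \cite{Tnote}, according to which every proper Lie groupoid has a representation effective at any given point, or even everywhere. Example (d) refutes (S3), according to which a groupoid with connected orbit space has a faithful representation as soon as it has one faithful at each given point.

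\begin{cor}\label{cor:dichotomy}
Let $G$ be a compact connected Lie group. Every proper Lie groupoid whose isotropy groups embed in $G$ has a Cartan presentation if and only if $G$ is abelian.
\end{cor}

\begin{proof}
If $G$ is abelian, apply Theorem~\ref{thm:abelian}. Otherwise $G$ contains $SU(2)$ or $SO(3)$, and Theorem~\ref{thm:counter}(b) applies.
\end{proof}

The same argument settles the question for a disconnected compact $G$ whose identity component is central or nonabelian. We do not decide the remaining case, in which the identity component is a noncentral torus, as for $O(2)$.

\section{From continuous representations to connections}\label{sec:proof}

\begin{lem}\label{lem:compare}
Let $\varPhi$ and $\varPsi$ be multiplicative connections on a proper Lie groupoid. Then $u_x=\int_x\varPhi_h*\varPsi_{h^{-1}}\,dh\in J_{1x}$ depends smoothly on $x$, and
\[
 \varPhi_g*u_{sg}=u_{tg}*\varPsi_g .
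\]
Likewise, if $\mu$ and $\lambda$ are continuous representations on $TM$, then $u_x=\int_x\mu_h\lambda_{h^{-1}}\,dh$ is continuous and satisfies $\mu_gu_{sg}=u_{tg}\lambda_g$.
\end{lem}

\begin{proof}
The product is affine in each factor, so it commutes with averages. By \eqref{eq:haar},
\[
 \varPhi_g*u_{sg}=\Bigl(\int_{sg}\varPhi_{gh}*\varPsi_{(gh)^{-1}}\,dh\Bigr)*\varPsi_g=u_{tg}*\varPsi_g .
\]
The same computation applies to representations.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix a small $\delta>0$. We write $O(\delta)$ for a quantity bounded by an absolute constant times $\delta$. Norms refer to the invariant metric unless we say otherwise, so every $\lambda_g$ is an isometry.

\paragraph{Step 1.} We construct a connection $H'$ such that
\begin{equation}\label{eq:approx}
 \|\lambda^{H'}_g-\lambda_g\|<\delta\ \text{ for all }g,\qquad H'=H\text{ over }S,\qquad H'|Z=H|Z .
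\end{equation}
These conditions are pointwise and convex. By a partition of unity on $\G$, it suffices to satisfy them near each arrow $g$. There are three cases.

If $g\in\G|S$, then $H$ itself satisfies them near $g$.

If $g\notin\G|(S\cup Z)$, choose an element of $J_g$ with effect $\lambda_g$, and extend it to a smooth local section of $J$. Shrink the domain so that it misses the closed set $\G|(S\cup Z)$ and so that the inequality in \eqref{eq:approx} holds on it. This is possible because $\lambda$ is continuous.

If $g\in\G|(Z\smallsetminus S)$, then $\lambda_g-\lambda^H_g$ takes values in $L_{tg}=T_gt(\ker T_gs)$ and vanishes on $T_{sg}Z$. Lift it to a linear map $T_{sg}M\to\ker T_gs$ vanishing on $T_{sg}Z$. Extend the lift to a smooth local section $\zeta$ of $\Hom(s^*TM,\ker Ts)$ that vanishes on $s^*TZ$ along the submanifold $\G|Z$. Then $H+\zeta$ satisfies \eqref{eq:approx} on a small neighborhood of $g$ that misses $\G|S$.

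\paragraph{Step 2.} Choose a smooth metric whose norm is within a factor $\sqrt2$ of the invariant one. Operator norms change by a factor of at most $2$. For $\delta\le1$, the constants of Theorem~\ref{thm:fast} for $H'$ in the smooth metric therefore satisfy $b\le4$ and $r\le10\delta$. For small $\delta$ that theorem gives a multiplicative connection $\varPsi$ with
\[
 \|\lambda^\varPsi_g-\lambda_g\|=O(\delta)\quad\text{for all }g .
\]
By \eqref{eq:approx} and the last sentence of Theorem~\ref{thm:fast}, $\varPsi$ satisfies (i) and (ii).

\paragraph{Step 3.} We conjugate $\varPsi$ to obtain (iii). The groupoid $\G|V$ is proper, whether or not $V$ is invariant. Apply Lemma~\ref{lem:compare} to $H|V$ and $\varPsi|V$, using a normalized Haar system of $\G|V$. This gives $u_x\in J_{1x}$, for $x\in V$, with
\begin{equation}\label{eq:intertwine}
 H_g*u_{sg}=u_{tg}*\varPsi_g\qquad(g\in\G|V).
\end{equation}
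Since $\lambda^H=\lambda$ over $V$, we have $\|\lambda(u_x)-\id\|=O(\delta)$. Choose a smooth $\chi\colon M\to[0,1]$ with $\supp\chi\subset V$ and $\chi=1$ on an open neighborhood $V'$ of $C$. Put
\[
 w_x=\bigl(1-\chi(x)\bigr)e_x+\chi(x)u_x\in J_{1x}\qquad(x\in M).
\]
Then $\|\lambda(w_x)-\id\|=O(\delta)$, so $w_x$ is invertible for small $\delta$. The formula
\[
 \varPhi_g=w_{tg}*\varPsi_g*w_{sg}^{-1}
\]
defines a multiplicative connection on $\G$ with $\|\lambda^\varPhi_g-\lambda_g\|=O(\delta)$. This gives (iv), and (iii) follows from \eqref{eq:intertwine}.

It remains to see that (i) and (ii) survive. Since $S$ is invariant and $\lambda^\varPsi=\lambda^H$ over $S$, the integrand defining $u_x$ has effect $\id$ for $x\in S\cap V$. Hence $\lambda(w_x)=\id$ on $S$, which gives (i). If $Y$ is as in (ii), then $\varPsi|Y=H|Y$, so for $x\in Y\cap V$ the integrand agrees with $e_x$ on $T_xY$. Hence $w_x$ and $w_x^{-1}$ agree with $e_x$ on $T_xY$ for all $x\in Y$, and $\varPhi|Y=\varPsi|Y=H|Y$. \qed

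\subsection{Proof of Corollary \ref{cor:class}}

A $P$-family of connections, or of admissible representations, gives one such object for the proper groupoid $\G\times P\tto M\times P$, by taking the identity on $TP$. Conversely, such an object for $\G\times P$ gives a $P$-family by restriction to the invariant submanifolds $M\times\{p\}$. Both operations preserve multiplicativity. Fix a smooth $\kappa\colon\R\to[0,1]$ with $\kappa=0$ on $(-\infty,\frac13]$ and $\kappa=1$ on $[\frac23,\infty)$.

For surjectivity, regard a $P$-family in $\mathscr R$ as an admissible representation $\lambda$ of $\G\times P$. By continuity it agrees with the effect of the constant family $H$ over $\overline U\times P$. Apply Theorem~\ref{thm:main} with $S=\overline U\times P$, $Y=U\times P$ and $\epsilon=\frac12$. The resulting $\varPhi$ gives a $P$-family in $\mathscr C$. Lemma~\ref{lem:compare} provides an intertwiner $u$ from $\lambda$ to $\lambda^\varPhi$. It is admissible at the units, equals $\id$ on $U\times P$, and satisfies $\|u-\id\|\le\frac12$. Conjugating $\lambda$ by the invertible maps $\id+\kappa(\tau)(u-\id)$ gives the required homotopy.

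For injectivity, let $\varPhi^0,\varPhi^1$ be $P$-families in $\mathscr C$, and let $\lambda^\tau$ be a homotopy between their effects. Consider on $\G\times P\times\R$ the connection $(1-\kappa(\tau))\varPhi^0+\kappa(\tau)\varPhi^1$ and the admissible representation $\lambda^{\kappa(\tau)}$. Over the invariant open set
\[
 Y=\{(x,p,\tau):x\in U\text{ or }\tau\notin[\tfrac13,\tfrac23]\}
\]
the former is multiplicative and has the latter as its effect. Theorem~\ref{thm:main}, with $S=\overline Y$, gives a homotopy from $\varPhi^0$ to $\varPhi^1$ in $\mathscr C$. \qed

\section{Construction of Cartan presentations}\label{sec:morita}

By a \emph{normal cover} we mean a representation $F$ together with a smooth bundle map $\pi\colon F\to TM$ such that the induced maps $F_x\to N_x$ are surjective and intertwine the action on $F$ with $\nu$.

\begin{lem}\label{lem:cover}
If $\G$ has a normal cover, then condition {\rm(c)} of Theorem~\ref{thm:morita} holds.
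\end{lem}

\begin{proof}
Choose a surjective bundle map $\sigma\colon M\times\R^k\to A$. Replace $F$ by $F\oplus\R^k$, with the trivial action on $\R^k$, and replace $\pi$ by $\pi+\rho\sigma$. This is again a normal cover, and now $\pi$ is surjective. Let $p\colon W\to M$ be its kernel. A linear connection on $W$ and a splitting of $\pi$ give isomorphisms
\[
 TW\cong p^*(TM\oplus W)\cong p^*F
\]
under which $Tp$ corresponds to $\pi$.

The pullback groupoid $p^*\G\tto W$ is proper. It acts on $p^*F$, and so on $TW$. Its orbits are the preimages of those of $\G$, and $Tp$ identifies its normal representation with that of $\G$. The action on $TW$ is therefore admissible, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:morita}}

The pullback in (c) is Morita equivalent to $\G$, so (c) implies (a). The effect of a multiplicative connection induces $\nu$, so it is an effective representation. A Morita equivalence transports representations and identifies isotropy groups and their normal representations. Hence (a) implies (b). By Lemma~\ref{lem:cover}, it remains to build a normal cover from an effective representation $E$, say of rank $n$.

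Let $p\colon P\to M$ be the orthonormal frame bundle for an invariant metric on $E$. The action of $\G$ on $P$ commutes with that of $O(n)$, and the action groupoid $\G'=\G\ltimes P$ is proper. Its isotropy group at a frame $f\in P_x$ is the kernel $K_x$ of the action of $\G^x_x$ on $E_x$. Write $L'_f$ and $N'_f$ for the tangent and normal spaces to its orbits.

Since $Tp(L'_f)=L_x$, the map $Tp$ induces an equivariant surjection $N'_f\to N_x$, whose kernel is the image of $T_fP_x$. The group $K_x$ fixes $P_x$ pointwise, so it acts trivially on this kernel. It acts trivially on $N_x$ because $E$ is effective. Being compact, it acts trivially on $N'_f$. By the linearization theorem, the isotropy groups of $\G'$ near $f$ are all isomorphic to $K_x$. Thus $L'$ has locally constant rank, and $N'=TP/L'$ is a vector bundle.

The normal representation of $\G'$ on $N'$ commutes with $O(n)$, so $F=N'/O(n)$ is a representation of $\G$. An $O(n)$-invariant metric on $P$ identifies $N'$ with the orthogonal complement of $L'$. Then $Tp$ descends to a map $\pi\colon F\to TM$ that induces the surjections above. So $(F,\pi)$ is a normal cover. \qed

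\subsection{Proof of Theorem \ref{thm:abelian}}

Let $\fk_x\subset\fg_x$ be the Lie algebra of the kernel of the action of $\G^x_x$ on $N_x$. The family $\fk$ is $\Ad$-invariant, and the hypothesis says that $\G^x_x$ acts trivially on $\fg_x/\fk_x$. Call a one-form $\alpha$ on $\G$ \emph{multiplicative} if $\alpha(w_1\cdot w_2)=\alpha(w_1)+\alpha(w_2)$. We shall construct a normal cover from finitely many such forms.

\paragraph{Step 1.} \emph{The family $\fk$ is a smooth subbundle of $A$, of locally constant rank.}

Let $y$ be a point of a linear slice $\varSigma$ at $x$. In the linear model its normal space is $N_x/\fg_xy$. The algebra $\fg_x$ acts on $N_x$ by commuting skew-symmetric operators. So an element $X\in\fg_y$ annihilates $\fg_xy$, and it acts as zero on $N_x/\fg_xy$ if and only if it acts as zero on $N_x$. Thus $\fk_y=\fk_x$ in the model, and $\fk$ is smooth along $\varSigma$. A local section $h$ of the submersion $t\colon s^{-1}(\varSigma)\to M$ carries a frame of $\fk|_\varSigma$, by means of $\Ad_h$, to a smooth frame of $\fk$ near $x$.

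\paragraph{Step 2.} \emph{Every linear form $\xi$ on $\fg_x$ that vanishes on $\fk_x$ is the restriction of a multiplicative one-form that vanishes on $\fk$.}

Since $\xi$ is $\G^x_x$-invariant, it extends to a smooth $\Ad$-invariant family of linear forms on $\fg$ along the orbit of $x$. The orbit is a closed submanifold, so by Step~1 this family extends to a smooth linear form $\theta$ on the bundle $\ker Tt|_M$ that vanishes on $\fk$. Extend $\theta$ to $\ker Tt$ by left translation, and then to a one-form $\beta$ on $\G$. Thus $\beta(0_g\cdot z)=\beta(z)$ for $z\in\ker Tt$.

For $w\in T_g\G$ and $h\in t^{-1}(sg)$, choose $z\in T_h\G$ with $Tt(z)=Ts(w)$, and put
\[
 D(w,h)=\beta(w\cdot z)-\beta(z).
\]
Changing $z$ by $z'\in\ker Tt$ changes $w\cdot z$ by $0_g\cdot z'$, so $D$ does not depend on the choice. It is smooth, and linear in $w$. For composable $w_i\in T_{g_i}\G$,
\[
 D(w_1\cdot w_2,h)=D(w_1,g_2h)+D(w_2,h).
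\]
By \eqref{eq:haar}, the one-form $\alpha(w)=\int_{sg}D(w,h)\,dh$ is multiplicative. For $X\in\fg_y$ we may take $z=0_h$, which gives $\alpha(X)=\int_y\theta(\Ad_{h^{-1}}X)\,dh$. Hence $\alpha$ vanishes on $\fk$ and restricts to $\xi$ on $\fg_x$.

\paragraph{Step 3.} \emph{For $k=\dim\G+1$, there is a multiplicative $\R^k$-valued one-form $\alpha$ such that the kernel of $(\rho,\alpha)\colon A\to TM\oplus\R^k$ is exactly $\fk$.}

By Step~2, for each $x$ there are finitely many multiplicative forms, vanishing on $\fk$, whose common kernel in $\fg_x$ is $\fk_x$. The set of points $y$ where their common kernel in $\fg_y$ is $\fk_y$ is open, since the condition is the injectivity of a bundle map defined on $A/\fk$. It is invariant, since a multiplicative form satisfies $\alpha(\Ad_gX)=\alpha(X)$. Multiplication by an invariant function preserves multiplicativity. An invariant partition of unity therefore gives a sequence of multiplicative forms $\alpha_j$, with locally finite supports and vanishing on $\fk$, such that the open sets
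\[
 A_j=\{X\in A:\alpha_j(X)\ne0\}
\]
cover $\fg_x\smallsetminus\fk_x$ for all $x$.

Put $\alpha=\sum_j\alpha_ja_j$, with the $a_j\in[0,1]^k$ chosen independently and uniformly. Fix $j$ and all the $a_i$ with $i\ne j$. If $\alpha$ vanishes somewhere on $A_j$, then $a_j$ lies in the image of the smooth map
\[
 A_j\to\R^k,\qquad X\mapsto-\sum_{i\ne j}\frac{\alpha_i(X)}{\alpha_j(X)}\,a_i .
\]
This image is a null set, because $\dim A_j=\dim\G<k$. The event in question is Borel, as $A_j$ is $\sigma$-compact. By Fubini's theorem, almost every choice of the $a_j$ gives a form $\alpha$ with no zero on $\bigcup_jA_j$.

\paragraph{Step 4.} By Steps~1 and~3, the cokernel $F$ of $(\rho,\alpha)$ is a vector bundle. For $g\in\G$ define $F_{sg}\to F_{tg}$ by
\[
 [v,a]\mapsto[Tt(w),\,a+\alpha(w)],\qquad w\in T_g\G,\quad Ts(w)=v .
\]
Two choices of $w$ differ by $X\cdot0_g$ with $X\in A_{tg}$. This changes the representative by $(\rho X,\alpha X)$, and so does not change the class. For $(v,a)=(\rho X,\alpha X)$ with $X\in A_{sg}$, the choice $w=0_g\cdot X^{-1}$ gives zero. So the map is well defined. Taking $w=H_gv$ for a connection $H$ shows that it is smooth in $g$, and it is a representation because $\alpha$ is multiplicative.

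The maps $F_x\to N_x$, $[v,a]\mapsto v+L_x$, are surjective and equivariant. They are induced by the first component $\pi$ of any splitting $F\to TM\oplus\R^k$. Thus $(F,\pi)$ is a normal cover, and Lemma~\ref{lem:cover} gives a Cartan presentation.

Finally, suppose that the points with trivial isotropy are dense. An element of $\G^x_x$ that acts trivially on $N_x$ fixes every point of a linear slice, and so is trivial. Hence the effective representation $F$ is faithful at every point. Then $\G$ acts freely and properly on the orthonormal frame bundle $P$ of $F$. So $P$ is a Morita equivalence between $\G$ and $O(n)\ltimes(P/\G)$, where $n$ is the rank of $F$. \qed

\section{Groupoids without Cartan presentations}\label{sec:examples}

By Theorem~\ref{thm:morita}, to prove Theorem~\ref{thm:counter} we have to exclude effective representations. After complexifying, we may work with complex representations.

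\subsection{Proof of Theorem \ref{thm:counter}(a) and (b)}

The mechanism here is the one behind the affine Weyl group of a loop group \cite{PS}: two reflections, each harmless alone, generate an infinite group.

Let $G=SU(2)$ or $SO(3)$, with Lie algebra $\fg\cong\R^3$, and let $\TT=U(1)$. The stabilizer of $y\in\fg\smallsetminus0$ is a circle. Let $R_y$ be the isomorphism of $\TT$ onto it whose derivative sends $i$ to a positive multiple of $y$. It depends smoothly on $y$ and only on the ray through $y$, and $gR_y(z)g^{-1}=R_{gy}(z)$.

Let $G$ act on $S^3=\fg\cup\{\infty\}$ by the adjoint action, and let $\TT$ act trivially. Put $U_+=S^3\smallsetminus\{\infty\}$, $U_-=S^3\smallsetminus\{0\}$ and $\G_\pm=(G\times\TT)\ltimes U_\pm$. Over $U_+\cap U_-$, identify
\begin{equation}\label{eq:glue}
 (g,z,y)\in\G_+\qquad\text{with}\qquad(gR_y(z),z,y)\in\G_- .
\end{equation}
This identification preserves source and target. It preserves products because
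\[
 g'R_{gy}(z')\,gR_y(z)=g'g\,R_y(z'z).
\]
We obtain a Lie groupoid $\G\tto S^3$ whose source map is a fiber bundle with fiber $G\times\TT$. It is compact and source connected, and its orbits are as stated in (a).

The coordinate $z$ is a homomorphism $\G\to\TT$. Through it, $\G$ acts on $S^3\times\varOmega$, where $\varOmega$ is the unit sphere of $\C^2$ with the scalar action of $\TT$. Let $\G'$ be the action groupoid. It is compact, and its isotropy groups are $G$ over the poles and circles elsewhere. In both $\G$ and $\G'$, the group $G$ acts nontrivially on the normal spaces over the poles. Representations of $\G$ pull back to $\G'$, so (a) and (b) both follow from the next lemma.

\begin{lem}
In every complex representation $E$ of $\G'$, the isotropy groups $G$ over the poles act trivially.
\end{lem}

\begin{proof}
Fix $y\ne0$ and put $R=R_y$. For $\tau\in[0,\infty]$ let $E_\tau$ be the restriction of $E$ to $\{\tau y\}\times\varOmega$. The arrows $(R(w),1,\tau y)$ are the same in both charts, and they act fiberwise on $E_\tau$. Let $E_\tau(a)$ be the subbundle on which they act by $w^a$. It varies continuously with $\tau$, so its rank $r(a)$ is independent of $\tau$.

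For $\tau<\infty$, the arrows $(1,z,\tau y)$ of $\G_+$ act on $E_\tau(a)$, covering the free action of $\TT$ on $\varOmega$. The quotient is a vector bundle over $\varOmega/\TT=S^2$, whose degree $d_+(a)$ is independent of $\tau$. For $\tau>0$, the arrows $(1,z,\tau y)$ of $\G_-$ define a degree $d_-(a)$ in the same way. By \eqref{eq:glue}, for $0<\tau<\infty$ the two actions of $z$ on $E_\tau(a)$ differ by the factor $z^a$. The two quotients therefore differ by tensoring with the $a$-th power of a fixed line bundle of degree $\pm1$. Hence
\begin{equation}\label{eq:degree}
 d_+(a)-d_-(a)=\pm a\,r(a),
\end{equation}
with a sign independent of $a$.

Choose $n\in G$ with $nR(w)n^{-1}=R(w^{-1})$. At each pole, $n$ acts on $E_\tau$, commutes with the factor $\TT$ of the chart containing that pole, and exchanges the weights $a$ and $-a$. So $r$, $d_+$ and $d_-$ are even functions of $a$. The left side of \eqref{eq:degree} is then even and the right side is odd. Thus $r(a)=0$ for $a\ne0$. The maximal torus $R(\TT)$ acts trivially, and so does $G$.
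\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}(c) and (d)}

Identify $SU(2)$ with the unit quaternions, acting by left multiplication on the open unit ball $B\subset\HH^2$. The Hopf map
\[
 \varpi(a,b)=(2\bar ab,\ |a|^2-|b|^2)
\]
identifies $B/SU(2)$ with the open unit ball $D^5\subset\R^5$. Away from the origin it is a principal $SU(2)$-bundle, and on spheres it is the Hopf fibration $S^7\to S^4$.

Fix an open disc $D\subset S^5$ whose closure is a closed disc. For $m\ge0$ choose embeddings $\phi_0,\dots,\phi_m\colon D^5\to S^5\smallsetminus\overline D$ with disjoint images, such that $\phi_0$ reverses orientation and the others preserve it. Put
\[
 X_m=S^5\smallsetminus\{\phi_0(0),\dots,\phi_m(0)\},\qquad M_m=B_0\sqcup\dots\sqcup B_m\sqcup(X_m\times\R^3),
\]
where the $B_i$ are copies of $B$. Define $q\colon M_m\to S^5$ as $\phi_i\circ\varpi$ on $B_i$, and as the projection on the last piece. On $M_m^\circ=q^{-1}(X_m)$ it is a submersion. Its groupoid $M_m^\circ\times_{X_m}M_m^\circ$ agrees over $B_i\smallsetminus0$ with $SU(2)\ltimes B_i$. Let $\G_m\tto M_m$ be the union of these groupoids.

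The arrow manifold is Hausdorff, because two distinct arrows with the same endpoints lie in one of the open sets $SU(2)\times B_i$. To check properness, take a sequence of arrows whose sources and targets converge. The two limits have the same image under $q$. If that image lies in $X_m$, the sequence converges in the fiber product. Otherwise both limits are the center of some $B_i$. The sequence then lies eventually in $SU(2)\times B_i$, and has a convergent subsequence.

The orbit space of $\G_m$ is $S^5$. The only nontrivial isotropy groups are the copies of $SU(2)$ at the centers of the $B_i$, and they act faithfully on the normal spaces $\HH^2$.

For a complex representation $V$ of $SU(2)$ with weights $a_1,\dots,a_r$, put $\iota(V)=\frac12\sum a_j^2$. Then $\iota(\C^2)=1$, $\iota(V)\ge1$ unless $V$ is trivial, and $\iota(V)\le r^3/2$. By the splitting principle, the bundle on $S^4$ associated with $V$ and the Hopf fibration has second Chern number $\pm\iota(V)$, with a sign independent of $V$.

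\begin{lem}\label{lem:charge}
If $V_0,\dots,V_m$ are the fibers of a complex representation of $\G_m$ at the centers of $B_0,\dots,B_m$, then
\begin{equation}\label{eq:charge}
 \iota(V_0)=\iota(V_1)+\dots+\iota(V_m).
\end{equation}
For $m\ge1$, the groupoid $\G_m$ has a representation that is faithful at every point.
\end{lem}

\begin{proof}
Over $M_m^\circ$ a representation descends to a vector bundle $\bar E$ on $X_m$. Over $B_i$ it is equivariantly isomorphic to $B_i\times V_i$. So, on the sphere $\phi_i(\{|x|=\frac12\})$, the bundle $\bar E$ is associated with $V_i$ and the Hopf fibration. These spheres bound a compact submanifold $Q\subset X_m$, so $c_2(\bar E)$ vanishes on the oriented boundary of $Q$. By our choice of orientations, this is \eqref{eq:charge}.

For $m\ge1$, take $V_0=(\C^2)^{\oplus m}$, and for $i\ge1$ let $V_i$ be the sum of $\C^2$ and a trivial representation of dimension $2m-2$. The manifold $Q$ is homotopy equivalent to a wedge of $m$ four-spheres, and the boundary spheres with $i\ge1$ form a basis of $H_4(Q)$. So $Q$ carries a bundle of rank $2m$ with the Chern numbers prescribed by $V_1,\dots,V_m$ on these spheres. Since the $V_i$ satisfy \eqref{eq:charge}, it also has the Chern number prescribed by $V_0$ on the remaining sphere. Complex bundles of a given rank at least two on $S^4$ are classified by $c_2$. We can therefore glue this bundle, along collars, to the equivariant bundles $B_i\times V_i$. The result is faithful at every point.
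\end{proof}

For $m=0$, equation \eqref{eq:charge} says that $V_0$ is trivial. Thus $\G_0$ proves (c).

For $m\ge1$, an effective complex representation of $\G_m$ has all the $V_i$ nontrivial. By \eqref{eq:charge}, its rank $r$ satisfies
\begin{equation}\label{eq:rank}
 r^3\ge2\iota(V_0)\ge2m .
\end{equation}
Let $I_m=(m-1,m)$. Glue the groupoids $\G_m\times I_m$, for $m\ge1$, to the product of the unit groupoid of $D\times(0,\infty)$ with the pair groupoid of $\R^3$, along their common parts over $D\times I_m\times\R^3$. The orbit space of the resulting groupoid $\G_\infty$ is the connected open set
\[
 X=\bigl(D\times(0,\infty)\bigr)\cup\bigcup_{m\ge1}(S^5\times I_m)\ \subset\ S^5\times\R .
\]
The arguments used for $\G_m$ show that $\G_\infty$ is a proper Lie groupoid. An effective representation of $\G_\infty$ would restrict to one of each $\G_m$, always of the same rank. This contradicts \eqref{eq:rank}.

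On the other hand, the faithful representation of $\G_m$ given by Lemma~\ref{lem:charge} is trivializable over the disc $D$, and $(S^5\smallsetminus D)\times I_m$ is closed in $X$. So its pullback to $\G_m\times I_m$ extends, by a trivial representation, to all of $\G_\infty$. A compact set of base points meets only finitely many of the pieces $M_m\times I_m$, and the isotropy groups outside these pieces are trivial. A finite direct sum of the extensions is therefore faithful at all its points. This proves (d). \qed

\end{document}
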